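\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb}
\usepackage{hyperref}

\newtheorem{theorem}[equation]{Theorem}
\newtheorem{lemma}[equation]{Lemma}
\newtheorem{proposition}[equation]{Proposition}
\newtheorem{corollary}[equation]{Corollary}
\theoremstyle{definition}
\newtheorem{example}[equation]{Example}
\newtheorem{remark}[equation]{Remark}
\numberwithin{equation}{subsection}

\newcommand{\FF}{\mathbb{F}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\QQ}{\mathbb{Q}}
\newcommand{\CC}{\mathbb{C}}
\newcommand{\TT}{\mathbb{T}}
\newcommand{\oK}{\overline{K}}
\newcommand{\cK}{\mathcal{K}}
\newcommand{\cG}{\mathcal{G}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\bomega}{\boldsymbol{\omega}}
\newcommand{\tpi}{\widetilde{\pi}}
\DeclareMathOperator{\GL}{GL}
\DeclareMathOperator{\PSL}{PSL}
\DeclareMathOperator{\Mat}{Mat}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Aut}{Aut}
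\DeclareMathOperator{\Gal}{Gal}
\DeclareMathOperator{\Ker}{Ker}
\DeclareMathOperator{\Span}{Span}
\DeclareMathOperator{\trdeg}{tr.deg}
\DeclareMathOperator{\ord}{ord}
\DeclareMathOperator{\id}{id}
\DeclareMathOperator{\diag}{diag}

\begin{document}

\title[Drinfeld modular forms at non-isogenous CM points]{On the transcendence degree of values of Drinfeld modular forms at non-isogenous CM points}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We study the values of an arithmetic Drinfeld modular form of rank $r$ at $n$ pairwise non-isogenous CM points, with no condition on the CM fields. We show that their least possible transcendence degree has exact order $n^{1/e}$, for an explicit integer $e$ depending on $q$ and $r$. When $r$ is prime we compute the transcendence degree exactly. Chang's rank two theorem says that such values are algebraically independent. We prove that it holds in rank $r$ for every $q$ if and only if $r$ is a prime, different from $11$, which is not the number of points of a projective space of dimension at least two over a finite field.
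\end{abstract}

\maketitle

\section{Introduction}

\subsection{CM values of elliptic modular forms}
Let $f$ be an elliptic modular form of weight $k>0$ with algebraic Fourier coefficients, and let $\alpha$ be an imaginary quadratic point with $f(\alpha)\neq0$. By the theory of complex multiplication \cite[\S6.8]{Shi71}, $f(\alpha)$ is an algebraic multiple of $(\lambda/\pi)^k$ for a period $\lambda$ of a CM elliptic curve over $\overline{\QQ}$. Hence it is transcendental by a theorem of Schneider \cite{Sch37}. Points lying in distinct imaginary quadratic fields are expected to give algebraically independent values.

Chang \cite{Cha12} proved the counterpart of this expectation for Drinfeld modular forms of rank two. We consider two questions in arbitrary rank. How small can the transcendence degree of $n$ such values be? In which ranks is it always $n$?

\subsection{Drinfeld modular forms at non-isogenous CM points}
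Let $A=\FF_q[\theta]$, where $q$ is a power of the prime $p$. Put $K=\FF_q(\theta)$ and $K_\infty=\FF_q(\!(1/\theta)\!)$. Let $\CC_\infty$ be the completion of an algebraic closure of $K_\infty$, and let $\oK$ be the algebraic closure of $K$ in $\CC_\infty$. For $x,y\in\CC_\infty^\times$ we write $x\sim y$ if $x/y\in\oK$.

Fix $r\geq2$. A point of the Drinfeld upper half plane $\Omega^r$ is a vector $\bomega=(w_1,\dots,w_r)$ with $K_\infty$-linearly independent entries in $\CC_\infty$ and $w_r=1$. It is \emph{a CM point} if the endomorphism ring of the lattice $\Lambda_{\bomega}=\sum Aw_j$ has rank $r$ over $A$. Its \emph{CM field} is then $K\Lambda_{\bomega}\subset\oK$, an extension of $K$ of degree $r$. Two CM points are \emph{isogenous} if their lattices are, which happens exactly when their CM fields are equal. Fields are always compared as subfields of $\oK$, so conjugate fields may be distinct.

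Throughout, $F$ denotes a meromorphic arithmetic Drinfeld modular form of non-zero weight for a congruence subgroup of $\GL_r(A)$, in the sense of \cite[\S3]{CG25}. Whenever we write $F(\bomega)$, we assume that $F$ is defined and non-zero at $\bomega$. Some forms, such as the normalized discriminant, have this property everywhere. We set
\[
d_{q,r}(n):=\min\ \trdeg_{\oK}\oK\big(F(\bomega_1),\dots,F(\bomega_n)\big),
\]
the minimum being taken over all $F$ and all pairwise non-isogenous CM points $\bomega_1,\dots,\bomega_n\in\Omega^r$.

Chen and Gezmi\c{s} \cite[Thm.~1.3.4]{CG25} extended Chang's theorem by showing that the values $F(\bomega_i)$ are algebraically independent if the CM fields are Galois over $K$ and any two of them meet in $K$. Maurischat and Namoijam \cite{MN26} determined the relations among periods, quasi-periods and their hyperderivatives for several Drinfeld modules, under a linear disjointness hypothesis on torsion fields. Our first theorem needs no such hypothesis, and it allows inseparable CM fields.

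Let $v_p(r)$ be the exponent of $p$ in $r$. For a prime $\ell\neq p$, let $o_\ell(q)$ be the multiplicative order of $q$ modulo $\ell$. Define
\[
e(q,r):=\begin{cases}
\max\{v_p(r),2\}&\text{if $\ell^2o_\ell(q)$ divides $r$ for some prime $\ell\neq p$,}\\
\max\{v_p(r),1\}&\text{otherwise.}
\end{cases}
\]

\begin{theorem}\label{T:growth}
Let $r\geq2$ and $e=e(q,r)$. There is a constant $c_r>0$, depending only on $r$, such that for every $n\geq1$
\[
c_r\,n^{1/e}\leq d_{q,r}(n)\leq r^2\,n^{1/e}.
\]
\end{theorem}

For instance, if $r$ is squarefree, then a positive proportion of the values is always algebraically independent. The same holds in rank $9$ when $q\equiv2\pmod3$, while $d_{q,9}(n)$ has order $\sqrt n$ for all other $q$. In rank $8$ the order is $n^{1/2}$ for odd $q$ and $n^{1/3}$ for even $q$. The same exponent governs the setting of \cite[Thm.~1.3.1]{CG25}.

\begin{corollary}\label{C:periods}
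The least transcendence degree over $\oK$ of the periods and quasi-periods of $n$ pairwise non-isogenous CM Drinfeld modules of rank $r$ over $\oK$ also lies between $c_rn^{1/e}$ and $r^2n^{1/e}$.
\end{corollary}

\subsection{The ranks in which the values are algebraically independent}
A finite extension of $K$ is \emph{imaginary} if it has only one place above $\infty$. Let $r$ be prime. Suppose that two separable imaginary fields of degree $r$ are not conjugate over $K$, but that the Galois actions on their embeddings have the same permutation character. Such fields are called arithmetically equivalent (cf.\ \cite{Per77}). We call the set of their $2r$ conjugates \emph{a Gassmann set}. We call the prime $r$ \emph{exceptional} if $r=11$ or $r=(Q^m-1)/(Q-1)$ for some prime power $Q$ and some $m\geq3$. The first exceptional primes are $7,11,13,31,73,127$.

\begin{theorem}\label{T:prime}
Let $r$ be prime and let $\bomega_1,\dots,\bomega_n\in\Omega^r$ be pairwise non-isogenous CM points. If their set of CM fields contains exactly $g$ Gassmann sets, then
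\[
\trdeg_{\oK}\oK\big(F(\bomega_1),\dots,F(\bomega_n)\big)=n-g.
\]
If $K$ has no Gassmann set of degree $r$, then $d_{q,r}(n)=n$ for all $n$. If it has one, then $r$ is exceptional and $d_{q,r}(n)=n-\lfloor n/2r\rfloor$ for all $n$.
\end{theorem}

Our last result settles when Chang's theorem extends without change.

\begin{theorem}\label{T:ranks}
Let $r\geq2$.
\begin{enumerate}
\item If $r$ is a prime which is not exceptional, then for every $q$ the values of $F$ at pairwise non-isogenous CM points are algebraically independent over $\oK$.
\item If $r$ is an exceptional prime, then in every characteristic there are infinitely many $q$ with $d_{q,r}(2r)=2r-1$.
\item If $r$ is composite with least prime factor $a$, then $d_{q,r}(4a)<4a$ for every $q$.
\end{enumerate}
\end{theorem}

\begin{remark}
In prime rank the hypotheses of \cite[Thm.~1.3.4]{CG25} admit only cyclic CM fields, whereas Theorem~\ref{T:prime} covers all of them. We do not determine the best constants in Theorem~\ref{T:growth} for composite $r$. Nor do we decide, for exceptional $r$, whether a Gassmann set exists for every $q$. This is an inverse Galois problem over $\FF_q(\theta)$.
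\end{remark}

The proofs have two stages. First, the theorem of Papanikolas \cite{Pap08} identifies the transcendence degree with the rank of a family of characteristic functions of subgroups of the Galois group (Proposition~\ref{P:rank}). This stage follows the principle, used in \cite{ABP04} and by Brownawell, Chang, Papanikolas and Wei \cite{BCPW22}, that CM periods are governed by linear relations among CM types. We give a proof because our fields need not lie in one CM field in the sense of \cite{BCPW22}. Linear relations among such characteristic functions also appear in the work of Kani and Rosen \cite{KR89} on Jacobians.

The second stage, which is the main one, estimates this rank. We show that the Galois closure of a separable imaginary field of degree $r$ is cut out by $e(q,r)$ irreducible constituents of its permutation representation (Proposition~\ref{P:faithful}). The argument works with the socle, as do the theorems of Gasch\"utz \cite{Gas54} and \v Zmud' \cite{Zmu56} on faithful representations. The dependence on $q$ comes from tame ramification at $\infty$. The classification of finite simple groups enters only in prime rank and is not used for Theorem~\ref{T:growth}.

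The paper is organized as follows. In \S2 we state the known results that we use. In \S3 we carry out the first stage. In \S4 we study permutation representations and prove the theorems above.

\section{Preliminaries and Background}

\subsection{Imaginary fields and their periods}
The CM field $\cK$ of a CM point is imaginary, because $\cK\otimes_KK_\infty$ embeds in $\CC_\infty$. Conversely, a $K$-basis $(w_1,\dots,w_{r-1},1)$ of an imaginary field $\cK\subset\oK$ is a CM point with CM field $\cK$.

Put $\cG:=\Aut(\oK/K)$, with its Haar probability measure. For a finite extension $\cK\subset\oK$ of $K$, put $\cG_{\cK}:=\Aut(\oK/\cK)$ and let $\one_{\cK}:\cG\to\{0,1\}$ be its characteristic function. If $\cK$ has inseparable degree $p^s$, then its maximal separable subextension is $\cK^{p^s}$. Hence distinct fields of the same degree have distinct groups $\cG_{\cK}$. A separable $\cK$ is imaginary if and only if a decomposition group at $\infty$ is transitive on $\cG/\cG_{\cK}$.

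\begin{lemma}\label{L:lambda}
Let $\cK\subset\oK$ be imaginary and let $\Lambda$ be an $A$-lattice with $K\Lambda=\cK$. There is $\lambda_{\cK}\in\CC_\infty^\times$ such that $\lambda_{\cK}\Lambda$ is the period lattice of a Drinfeld module over $\oK$. Modulo $\oK^\times$ it depends only on $\cK$. If $\cK$ has inseparable degree $p^s$ and $\cK'=\cK^{p^s}$, then $\lambda_{\cK}^{p^s}\sim\lambda_{\cK'}$.
\end{lemma}

\begin{proof}
For the integral closure $\mathcal O$ of $A$ in $\cK$, existence is part of the theory of Hayes \cite[\S8]{Hay79}. The same scalar remains valid if we multiply the lattice by an element of $K^\times$. It also remains valid if we enlarge the lattice by finite index, since this divides the Drinfeld module by a finite group of torsion points. So it is valid for every $\Lambda$.

Let $\exp_\Lambda$ be the exponential function of $\Lambda$ and let $x\in\cK\setminus\Lambda$. For any valid scalar $\lambda$, the element $\lambda\exp_\Lambda(x)$ is a non-zero torsion point. Thus $\lambda\sim\exp_\Lambda(x)^{-1}$, which gives uniqueness. Finally, $x\mapsto x^{p^s}$ maps $\mathcal O$ onto the integral closure $\mathcal O'$ of $A$ in $\cK'$. Hence $\exp_{\mathcal O'}(x^{p^s})=\exp_{\mathcal O}(x)^{p^s}$, and the last assertion follows.
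\end{proof}

In particular $\lambda_K\sim\tpi$, the Carlitz period.

\begin{theorem}[{Chen--Gezmi\c{s} \cite[Thm.~1.2.1]{CG25}}]\label{T:CG}
If $F$ has weight $k$ and $\bomega$ is a CM point with CM field $\cK$, then $F(\bomega)\sim(\lambda_{\cK}/\tpi)^k$.
\end{theorem}

\subsection{Rigid analytic trivializations}
Let $\TT\subset\CC_\infty[\![t]\!]$ be the Tate algebra of the closed unit disk. The twist $f^{(i)}$ of a power series is obtained by raising its coefficients to the power $q^i$. The following consequence of the criterion of \cite{ABP04} is our only transcendence tool.

\begin{theorem}[{\cite[Thms.~4.3.1, 5.2.2]{Pap08}, see also \cite[Thm.~1.2]{Cha09}}]\label{T:Pap}
Let $\Phi\in\Mat_m(\oK[t])$ have determinant $c(t-\theta)^s$ with $c\in\oK^\times$, and let $\Psi\in\GL_m(\TT)$ satisfy $\Psi^{(-1)}=\Phi\Psi$. Then the entries of $\Psi$ are entire and
\[
\trdeg_{\oK}\oK(\Psi(\theta))=\trdeg_{\oK(t)}\oK(t)(\Psi).
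\]
\end{theorem}

The entire function $\Omega(t)=(-\theta)^{-q/(q-1)}\prod_{k\geq1}(1-t/\theta^{q^k})$ satisfies $\Omega^{(-1)}=(t-\theta)\Omega$ and $\Omega(\theta)\sim1/\tpi$.

Let $\phi_t=\theta+\kappa_1\tau+\dots+\kappa_r\tau^r$ be a Drinfeld module of rank $r\geq1$ over $\oK$, with exponential $\exp_\phi(X)=\sum\alpha_kX^{q^k}$. The facts below can be found in \cite[\S4.2]{Pel08}, \cite[\S3.4]{CP12} and \cite[\S6]{GP19}. The Anderson generating function of a period $\mu$ is
\begin{equation}\label{E:AGF}
f_\mu(t)=\sum_{m\geq0}\exp_\phi\Big(\frac{\mu}{\theta^{m+1}}\Big)t^m=\sum_{k\geq0}\frac{\alpha_k\mu^{q^k}}{\theta^{q^k}-t}.
\end{equation}
It is $\FF_q$-linear in $\mu$, and
\begin{equation}\label{E:diff}
f_{\theta\mu}=tf_\mu,\qquad \sum_{i=1}^r\kappa_if_\mu^{(i)}=(t-\theta)f_\mu,\qquad \sum_{i=1}^r\kappa_if^{(i)}_\mu(\theta)=-\mu.
\end{equation}
The numbers $f_\mu^{(i)}(\theta)$ with $1\leq i<r$ are the basic quasi-periods. For an $A$-basis $\mu_1,\dots,\mu_r$ of the period lattice, put
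\[
\Psi_\phi:=\big(\Omega f_{\mu_j}^{(i)}\big)_{1\leq i,j\leq r}.
\]
This matrix is entire, it lies in $\GL_r(\TT)$, and $\det\Psi_\phi\in\oK^\times\Omega^{r-1}$. By \eqref{E:diff} we have $\Psi_\phi^{(-1)}=\Phi\Psi_\phi$, where $\Phi$ has first row $(\kappa_1,\dots,\kappa_r)$, subdiagonal entries $t-\theta$ and zeros elsewhere. So Theorem~\ref{T:Pap} applies to any block diagonal matrix formed from $\Omega$ and matrices $\Psi_\phi$.

\subsection{Cyclic characters and groups of prime degree}
The Grunwald--Wang theorem has no special case in positive characteristic.

\begin{theorem}[{\cite[Ch.~X, Thm.~5]{AT09}}]\label{T:GW}
Let $M$ be a global function field and $m\geq1$. Continuous characters with values in $\ZZ/m$, prescribed on the decomposition groups at finitely many places of $M$, are the restrictions of one continuous character of the absolute Galois group of $M$ with values in $\ZZ/m$.
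\end{theorem}

In particular there are infinitely many imaginary fields of each degree $r\geq2$, so $d_{q,r}(n)$ is defined for all $n$.

Part (1) of the next theorem is due to Galois and Burnside. Part (2) depends on the classification of finite simple groups; see \cite[\S4]{Fei80} and \cite[Thm.~1]{Gur83}.

\begin{theorem}\label{T:CFSG}
Let $G$ be a transitive permutation group of prime degree $r$.
\begin{enumerate}
\item If $G$ is solvable, then $G=\FF_r\rtimes C$ with $C\leq\FF_r^\times$. Otherwise $G$ is doubly transitive.
\item The subgroups of index $r$ in $G$ form one conjugacy class, unless $G=\PSL_2(11)$ with $r=11$, or $\PSL_m(Q)\leq G\leq\mathrm{P\Gamma L}_m(Q)$ with $m\geq3$ and $r=(Q^m-1)/(Q-1)$. In these cases there are two classes, and they have the same permutation character.
\end{enumerate}
\end{theorem}

\section{Periods of CM Drinfeld modules}

The goal of this section is to express the transcendence degree of CM values in terms of the functions $\one_{\cK}$.

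\subsection{Diagonalization of the trivialization}
Let $E\subset\oK$ be a finite Galois extension of $K$, with group $G$ and constant field $\FF_{q^\nu}$. Let $Y$ be the smooth projective curve over $\FF_{q^\nu}$ with function field $E$, viewed over $\CC_\infty$. We write $\widehat x$ for the function on $Y$ given by $x\in E$, and identify $\widehat\theta$ with $t$. The points of $Y$ above $t=\theta^{q^k}$ are the points $P_{\sigma,k}$ defined by
\[
\widehat x(P_{\sigma,k})=\sigma(x)^{q^k}\qquad(x\in E),
\]
where $\sigma\in G$ is such that $x\mapsto\sigma(x)^{q^k}$ fixes $\FF_{q^\nu}$. Each $\sigma$ occurs for infinitely many $k$. The function $t$ is unramified at these points because $E/K$ is separable. Put $P_0:=P_{1,0}$.

Let $\mathcal M$ be the fraction field of the ring of entire functions of $t$. Then $\mathcal N:=\mathcal M\otimes_{\FF_{q^\nu}(t)}\widehat E$ is the field of meromorphic functions on the affine curve $Y^\circ=Y\setminus t^{-1}(\infty)$. We extend the $\nu$-fold twist to $\mathcal N$ by the identity on $\widehat E$. Its fixed field in $\mathcal M$ is $\FF_{q^\nu}(t)$ by \cite[Lem.~3.3.2]{Pap08}, so its fixed field in $\mathcal N$ is $\widehat E$.

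Let $\Gamma$ be the set of $h\in\mathcal N^\times$ with the following three properties:
\begin{itemize}
\item[(i)] $h^{(\nu)}/h\in\oK(Y)$;
\item[(ii)] $h$ is regular and non-zero at $P_0$;
\item[(iii)] there is a function $\Xi_h:G\to\ZZ$ such that, outside a finite subset of $Y^\circ$, the order of $h$ is $\Xi_h(\sigma)$ at each $P_{\sigma,k}$ and zero elsewhere.
\end{itemize}
We call $\Xi_h$ \emph{the type of $h$}. The set $\Gamma$ is a group, and $h\mapsto\Xi_h$ is a homomorphism. For example, $\Omega\in\Gamma$ has constant type $1$.

\begin{lemma}\label{L:types}
If $h\in\Gamma$ has type $0$, then $h\in\oK(Y)$. Elements of $\Gamma$ with pairwise distinct types are linearly independent over $\oK(Y)$.
\end{lemma}

\begin{proof}
Let $h$ have type $0$. Near a point above $\infty$, it is a Laurent series in a local parameter with no zeros on a punctured disk. By the theory of Newton polygons one fixed term dominates on the whole punctured disk, so only finitely many negative powers occur. Thus $h$ is meromorphic on $Y$, and hence rational.

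By (i), the part of the divisor of $h$ outside $Y(\oK)$ is invariant under Frobenius. Points with finite Frobenius orbit lie in $Y(\overline{\FF}_q)$, so this part is zero. Therefore $h=ch_0$ with $h_0\in\oK(Y)$ and $c\in\CC_\infty^\times$. Now (i) gives $c^{q^\nu-1}\in\oK$, which proves the first assertion.

For the second, take a shortest non-trivial relation $\sum a_jh_j=0$ with $a_j\in\oK(Y)$ and with $h_j\in\Gamma$ of distinct types. We may assume $a_1=h_1=1$. Twisting and subtracting gives a shorter relation by (i), so each $a_jh_j$ is fixed by the twist. Then $h_2$ is rational and has type $0$, as does $h_1$. This is a contradiction.
\end{proof}

Let $\cK\subset E$ be imaginary of degree $r\geq1$. Let $\phi$ be a Drinfeld module over $\oK$ whose period lattice has basis $\mu_j=\lambda_{\cK}w_j$, where $w_1,\dots,w_r$ is a $K$-basis of $\cK$. Below, $\iota$ runs through the $K$-embeddings $\cK\to E$, and $\id$ is the inclusion.

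\begin{lemma}\label{L:diag}
There are $h_\iota\in\Gamma$ and $U,V\in\GL_r(\oK(Y))$, both regular and invertible at $P_0$, such that
\[
\Psi_\phi V=U\diag(h_\iota).
\]
The type of $h_\iota$ takes the value $0$ at $\sigma$ if $\sigma\iota=\id$, and the value $1$ otherwise. Moreover $h_{\id}(P_0)\sim\lambda_{\cK}/\tpi$.
\end{lemma}

\begin{proof}
Let $(w_j^*)$ be the dual basis for the trace form. Then
\begin{equation}\label{E:dual}
\sum_j\iota'(w_j)\iota(w_j^*)=\delta_{\iota',\iota}.
\end{equation}
Let $V$ be the matrix with columns $v_\iota=\big(\widehat{\iota(w_j^*)}\big)_j$. It is regular and invertible at $P_0$.

Choose an endomorphism $c$ of the lattice with $\cK=K(c)$, and write $cw_j=\sum_kC_{kj}w_k$ with $C\in\Mat_r(A)$. By \eqref{E:dual} we have $\widehat Cv_\iota=\widehat{\iota(c)}v_\iota$. The element $c$ corresponds to an endomorphism $\sum b_i\tau^i\in\oK[\tau]$ of $\phi$, and \eqref{E:AGF} gives $f_{c\mu}=\sum b_if_\mu^{(i)}$. Together with \eqref{E:diff}, this yields $N\in\Mat_r(\oK(t))$ with $N\Psi_\phi=\Psi_\phi\widehat C$.

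Thus $\Psi_\phi v_\iota$ is an eigenvector of $N$ for the simple eigenvalue $\widehat{\iota(c)}\in\oK(Y)$. We can therefore write $\Psi_\phi v_\iota=h_\iota u_\iota$, where $h_\iota\in\mathcal N^\times$ and the vector $u_\iota\in\oK(Y)^r$ is regular and non-zero at $P_0$. Let $U$ have columns $u_\iota$. Since $v_\iota$ is fixed by the twist and $\Psi_\phi^{(\nu)}\Psi_\phi^{-1}\in\GL_r(\oK(t))$, each $h_\iota$ satisfies (i).

Let $P\in Y^\circ$ be a point where $U$ and $V$ are regular, $V$ is invertible and no column of $U$ vanishes. This holds at $P_0$ and at all but finitely many points. Since $\Psi_\phi$ is entire, $\ord_Ph_\iota\geq0$. Suppose that $P=P_{\sigma,k}$ with $k\geq1$. By \eqref{E:AGF}, every row of $\Psi_\phi(\theta^{q^k})$ is a multiple of $(w_j^{q^k})_j$. The product of this row with $v_\iota(P)$ is
\[
\Big(\sum_jw_j\,\sigma\iota(w_j^*)\Big)^{q^k},
\]
which vanishes when $\sigma\iota\neq\id$. So $\ord_Ph_\iota\geq1$ for these $r-1$ embeddings.

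In either case our lower bounds add up to $\ord_P\Omega^{r-1}=\ord_P\det\Psi_\phi$. Since $\det\Psi_\phi\det V=\det U\prod h_\iota$, they are all equalities, and $U$ is invertible at $P$. This proves (ii) and (iii), with the stated type. Finally, \eqref{E:diff} and \eqref{E:dual} give
\[
(\kappa_1,\dots,\kappa_r)\Psi_\phi(\theta)v_{\id}(P_0)=-\Omega(\theta)\lambda_{\cK},
\]
and the left side lies in $\oK h_{\id}(P_0)$.
\end{proof}

\subsection{The transcendence degree of CM values}

\begin{proposition}\label{P:rank}
Let $\bomega_1,\dots,\bomega_n\in\Omega^r$ be CM points with CM fields $\cK_1,\dots,\cK_n$. Then
\[
\trdeg_{\oK}\oK\big(F(\bomega_1),\dots,F(\bomega_n)\big)=\dim_\QQ\Span_\QQ\{\one_{\cK_1},\dots,\one_{\cK_n}\}.
\]
If the $\cK_i$ are separable, then the following also hold.
\begin{enumerate}
\item A relation $\sum c_i\one_{\cK_i}=0$ with $c_i\in\ZZ$ implies $\prod F(\bomega_i)^{c_i}\in\oK$.
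\item The periods and quasi-periods of CM Drinfeld modules over $\oK$ with these CM fields have transcendence degree at most $[\cK_1\cdots\cK_n:K]$.
\end{enumerate}
\end{proposition}

\begin{proof}
Let $p_i$ be the inseparable degree of $\cK_i$ and put $\cK_i'=\cK_i^{p_i}$. Choose $E$ containing every $\cK_i'$. Apply Lemma~\ref{L:diag} to a Drinfeld module $\phi_i$ with CM field $\cK_i'$, obtaining functions $h_{i,\iota}$. Let $\Gamma_0\leq\Gamma$ be generated by these and $\Omega$, and let $m$ be the rank of its group of types.

Over $\oK(Y)$, the group $\Gamma_0$ generates the same field as $\Omega$ and the entries of the $\Psi_{\phi_i}$. By Lemma~\ref{L:types}, this field has transcendence degree $m$ over $\oK(t)$. Likewise, the values of $\Gamma_0$ at $P_0$ generate the same field over $\oK$ as $\Omega(\theta)$ and the entries of the $\Psi_{\phi_i}(\theta)$. By Theorem~\ref{T:Pap}, this field has transcendence degree $m$ as well.

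Elements of type $0$ have algebraic values at $P_0$. So if $m$ elements of $\Gamma_0$ have linearly independent types, then every value of $\Gamma_0$ is algebraic over their values, and their values must be algebraically independent. Any family in $\Gamma_0$ with independent types extends to such a family of size $m$. Consequently, for every finite subset of $\Gamma_0$, the transcendence degree of the values at $P_0$ equals the rank of the types.

By Lemmas~\ref{L:lambda} and~\ref{L:diag}, the function $h_{i,\id}\Omega^{p_i-1}$ has type $p_i-\one_{\cK_i}$, and its value at $P_0$ is a non-zero algebraic multiple of $(\lambda_{\cK_i}/\tpi)^{p_i}$. By Theorem~\ref{T:CG}, the transcendence degree of the $F(\bomega_i)$ is the rank of these types. The mean of $\one_{\cK_i}$ is $p_i/r$, and $r\geq2$. So each of the relations
\[
\sum c_i(p_i-\one_{\cK_i})=0\qquad\text{and}\qquad\sum c_i\one_{\cK_i}=0
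\]
implies $\sum c_ip_i=0$, and they are equivalent. This proves the formula and (1).

For (2), take the given modules as the $\phi_i$. Their periods and quasi-periods lie in the field of values of $\Gamma_0$. The value at $\sigma$ of each type depends only on the restriction of $\sigma^{-1}$ to $\cK_1\cdots\cK_n$. Hence $m\leq[\cK_1\cdots\cK_n:K]$.
\end{proof}

\begin{remark}
If the $\cK_i$ are separable and pairwise linearly disjoint, then the Gram matrix of the $\one_{\cK_i}$ has diagonal entries $1/r$ and all other entries $1/r^2$. It is invertible, so the $F(\bomega_i)$ are algebraically independent. This contains \cite[Thm.~1.3.4]{CG25}.
\end{remark}

\begin{example}
Let $q$ be odd and let $\varepsilon\in\FF_q$ be a non-square. Put $a=\varepsilon$, $b=\theta$, $c=\theta+1$ and $d=\varepsilon(\theta-1)$. The six Galois fields
\begin{gather*}
K(\sqrt a,\sqrt b),\quad K(\sqrt c,\sqrt d),\quad K(\sqrt{ac},\sqrt{bd}),\\
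K(\sqrt a,\sqrt c),\quad K(\sqrt b,\sqrt d),\quad K(\sqrt{ab},\sqrt{cd})
\end{gather*}
are distinct and imaginary. For a biquadratic field, $4\cdot\one_{\cK}$ is the sum of its four characters, and both rows involve the same nine quadratic characters. So CM points in $\Omega^4$ with these fields satisfy
\[
F(\bomega_1)F(\bomega_2)F(\bomega_3)\sim F(\bomega_4)F(\bomega_5)F(\bomega_6).
\]
\end{example}

\section{Permutation representations and algebraic independence}

By Proposition~\ref{P:rank}, $d_{q,r}(n)$ is the least rank of the functions $\one_{\cK}$ attached to $n$ distinct imaginary fields of degree $r$. We begin with the group theory needed to bound it from below.

\subsection{Faithful sets of constituents}
In this subsection $\cK$ is a separable imaginary field of degree dividing $r$, and $e=e(q,r)$. Let $G$ be the Galois group of its Galois closure, $H$ the subgroup fixing $\cK$, and $D\leq G$ a decomposition group at $\infty$. Then $DH=G$, and $H$ contains no non-trivial normal subgroup of $G$.

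\begin{lemma}\label{L:gen}
Let $\ell$ be a prime and let $B$ be a normal elementary abelian $\ell$-subgroup of $G$. Let $H$ act on $V=B/(B\cap H)$ by conjugation. Then the dual $\FF_\ell[H]$-module $V^*$ is generated by $e$ elements.
\end{lemma}

\begin{proof}
The order $|V|=[BH:H]$ divides $r$. If $\ell=p$, then $\dim V\leq v_p(r)\leq e$ and we are done. Assume $\ell\neq p$.

A module is generated by $e$ elements if its largest semisimple quotient is. For $V^*$, this quotient is dual to the socle of $V$. A simple module $W$ with endomorphism field $\FF$ occurs $\dim_\FF W$ times in the largest semisimple quotient of $\FF_\ell[H]$. It therefore suffices to prove $m\leq e\dim_\FF W$ for every submodule $V_0\cong W^m$ of $V$ with $W$ simple. We may assume $m>\dim_\FF W$, so that $m\geq2$. We will show that $m=2$ and $\ell^2o_\ell(q)\mid r$, which gives $m\leq e$.

Let $B_0\leq B$ be the preimage of $V_0$ and put $G_0=B_0H$. Identify $G_0/H$ with $V_0$. Then $B_0$ acts by translations and $H$ acts linearly. Since $DH=G$, the group $D_0=D\cap G_0$ is transitive on $V_0$. It is a Galois group over an extension $k$ of $K_\infty$ of degree $[D:D_0]=[G:G_0]$, and this degree divides $r/|V_0|$.

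A Sylow $\ell$-subgroup $S$ of $D_0$ is still transitive on $V_0$, since $|V_0|$ is a power of $\ell$. It is generated by two elements, because its inertia subgroup is tame, hence cyclic, and has cyclic quotient. The linear parts of the elements of $S$ act diagonally on $W^m$ through an $\ell$-subgroup of $\GL_\FF(W)$. Such a subgroup fixes a non-zero $\FF$-linear form $W\to\FF$. We obtain a quotient $\FF^m$ of $V_0$ on which $S$ acts transitively by translations. So the additive group $\FF^m$ is generated by two elements. This forces $m=2$ and $\FF=\FF_\ell$, and then $\dim W=1$.

Thus the image $\overline D$ of $D_0$ in the affine group of $V_0=\FF_\ell^2$ contains all translations and has scalar linear parts. Its wild inertia subgroup is a normal $p$-subgroup, so it commutes with the translations. These are their own centralizer, so the wild inertia subgroup is trivial. Hence the inertia subgroup $I\leq\overline D$ and the quotient $\overline D/I$ are both cyclic. It follows that $I\cap V_0$ is a line.

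The line $V_0/(I\cap V_0)$ embeds in the abelian group $\overline D/I$, so conjugation acts trivially on it. All the scalars are therefore $1$, and $\overline D=V_0$ is abelian with $|I|=\ell$. Let $q^f$ be the size of the residue field of $k$. A Frobenius element acts on $I$ by the $q^f$-th power, so $q^f\equiv1\pmod\ell$. Hence $o_\ell(q)$ divides $f$, which divides $r/\ell^2$.
\end{proof}

\begin{proposition}\label{P:faithful}
There are irreducible constituents $\rho_1,\dots,\rho_e$ of the complex representation $\CC[G/H]$, not necessarily distinct, such that $\bigcap_i\Ker\rho_i=1$.
\end{proposition}

\begin{proof}
The subgroup generated by the minimal normal subgroups of $G$ is a direct product $B\times T$. Here $B$ is abelian with elementary Sylow subgroups, and $T$ is a direct product of non-abelian simple groups. Apply Lemma~\ref{L:gen} to each Sylow subgroup of $B$ and multiply the resulting generators. We obtain characters $\chi_1,\dots,\chi_e$ of $B/(B\cap H)$ whose $H$-conjugates generate its character group.

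Let $T_1,\dots,T_s$ be the simple factors of $T$ which are not contained in $H$. We choose elements $x_j\in T_j$ successively. The group
\[
H\cap\big(B\times\langle x_1\rangle\times\dots\times\langle x_{j-1}\rangle\times T_j\big)
\]
does not project onto $T_j$. Otherwise its commutator subgroup would be $T_j$, contrary to $T_j\not\leq H$. Take $x_j$ outside the projection. Then $b\prod_{j\in J}x_j\notin H$ for every $b\in B$ and every non-empty $J\subset\{1,\dots,s\}$, as one sees from the largest index in $J$.

For $1\leq i\leq e$, consider the product of commuting factors
\[
z_i:=\Big(\sum_{b\in B}\overline{\chi_i(b)}\,b\Big)\prod_{j=1}^s(1-x_j)\in\CC[G].
\]
When $z_i$ is applied to the trivial coset in $\CC[G/H]$, the coefficient of that coset is $|B\cap H|\neq0$. So there is an irreducible constituent $\rho_i$ with $\rho_i(z_i)\neq0$. No $x_j$ lies in $\Ker\rho_i$. Since $bz_i=\chi_i(b)z_i$ for $b\in B$, we also have $B\cap\Ker\rho_i\leq\Ker\chi_i$.

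Suppose that $\bigcap\Ker\rho_i$ contains a minimal normal subgroup $N$ of $G$. Recall that $N\not\leq H$. If $N$ is non-abelian, it is a product of simple factors of $T$. Then it contains some $T_j$, and hence $x_j$, which is impossible. If $N$ is abelian, then $N\leq B$, and all $H$-conjugates of the $\chi_i$ are trivial on $N$. This gives $N\leq B\cap H$, which is again impossible.
\end{proof}

\subsection{The order of growth}

\begin{proof}[Proof of Theorem~\ref{T:growth}]
Let $\cK_1,\dots,\cK_n$ be distinct imaginary fields of degree $r$. The groups $H_i=\cG_{\cK_i}$ are distinct, and they correspond to separable imaginary fields of degree dividing $r$. Number the fields so that $\one_{\cK_1},\dots,\one_{\cK_d}$ is a basis of the span of all the $\one_{\cK_i}$.

Let $\mathcal R$ be the set of irreducible representations of $\cG$ which occur in some $\CC[\cG/H_i]$. An irreducible $\rho$ occurs in $\CC[\cG/H_i]$ if and only if
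\[
\int_{\cG}\one_{\cK_i}(g)\rho(g)\,dg\neq0.
\]
This integral is linear in $\one_{\cK_i}$, so every $\rho\in\mathcal R$ already occurs for some $i\leq d$. Hence $|\mathcal R|\leq rd$.

By Proposition~\ref{P:faithful}, the kernel $N_i$ of the action on $\cG/H_i$ is the intersection of the kernels of $e$ members of $\mathcal R$. So there are at most $(rd)^e$ distinct groups $N_i$. Each $\cG/N_i$ embeds in the symmetric group on $r$ letters. If $s_r$ is the number of subgroups of that group, we conclude that
\[
n\leq s_r(rd)^e.
\]
The lower bound follows, with $c_r=1/(rs_r)$.

The upper bound is trivial if $e=1$, so let $e\geq2$. Put $\ell=p$ if $e=v_p(r)$. Otherwise $e=2$, and we take a prime $\ell\neq p$ with $\ell^2o_\ell(q)\mid r$. Let $M$ be the constant field extension of $K$ of degree $r/\ell^e$. Its completion at $\infty$ has a Galois extension with group $(\ZZ/\ell)^e$. This follows from Artin--Schreier theory if $\ell=p$. It follows from Kummer theory otherwise, since $M$ then contains the $\ell$-th roots of unity.

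Let $m\geq0$ be least with $\ell^{em}\geq n$. By Theorem~\ref{T:GW} there are $\eta_1,\dots,\eta_e\in\Hom(\cG_M,\ZZ/\ell)$ whose restrictions at $\infty$ are linearly independent. Using $m$ auxiliary places, the same theorem gives an $m$-dimensional space $\mathcal U\subset\Hom(\cG_M,\ZZ/\ell)$ of characters which are trivial at $\infty$. For $(u_1,\dots,u_e)\in\mathcal U^e$, the characters
\[
\eta_1+u_1,\ \dots,\ \eta_e+u_e
\]
cut out an extension of $M$ which has degree $\ell^e$ both globally and at $\infty$. It is thus imaginary of degree $r$ over $K$. Among its characters, $\eta_j+u_j$ is the only one that agrees with $\eta_j$ at $\infty$. So we obtain $\ell^{em}\geq n$ distinct fields. Their compositum has degree at most $r\ell^m\leq r^2n^{1/e}$ over $K$, and this bounds the rank of their functions $\one_{\cK}$.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{C:periods}]
The field generated over $\oK$ by the periods and quasi-periods contains each $\lambda_{\cK_i}$, and it contains $\tpi$ by the Legendre relation. This gives the lower bound. If $e=1$, the upper bound holds because each module contributes transcendence degree $r$ by \cite[Thm.~1.2.2]{CP12}. If $e\geq2$, apply Proposition~\ref{P:rank}(2) to the fields just constructed.
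\end{proof}

\subsection{Prime rank}

\begin{lemma}\label{L:prime}
Let $G$ be a transitive permutation group of prime degree $r$. If its subgroups of index $r$ are all conjugate, then their characteristic functions are linearly independent. If they form two classes $\{H_x\}_{x\in X}$ and $\{H_y\}_{y\in X'}$, then $|X|=|X'|=r$ and every linear relation is a multiple of
\begin{equation}\label{E:Gassmann}
\sum_{x\in X}\one_{H_x}=\sum_{y\in X'}\one_{H_y}.
\end{equation}
\end{lemma}

\begin{proof}
We use Theorem~\ref{T:CFSG}. Suppose first that $G=\FF_r\rtimes C$. If $C=1$ there is only one subgroup of index $r$. Otherwise there are $r$ point stabilizers, and each contains an element lying in no other. So there is no relation.

Now let $G$ be non-solvable. Each class is then the family of point stabilizers of a doubly transitive action, and these $r$ stabilizers are distinct. Identity \eqref{E:Gassmann} is the equality of the two permutation characters. Consider a relation
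\[
\sum_xa_x\one_{H_x}=\sum_yb_y\one_{H_y},
\]
where the right side is $0$ if there is only one class. Evaluating at the identity gives $\sum a_x=\sum b_y$. After subtracting a multiple of \eqref{E:Gassmann}, we may assume that both sums vanish.

We average the relation over $H_x$. The average of $\one_{H_z}$ is the inverse of the length of the $H_x$-orbit of $z$. So the left side gives $a_x\big(1-\frac1{r-1}\big)$, and this settles the case of one class.

In the case of two classes, the inner product of the permutation characters is $2$. So $G$ has two orbits on $X\times X'$, of lengths $rk$ and $r(r-k)$ with $k<r/2$. We have $k\geq2$, because the classes are different. If $O\subset X'$ is the $H_x$-orbit of length $k$, then
\[
a_x\Big(1-\frac1{r-1}\Big)=\Big(\frac1k-\frac1{r-k}\Big)\sum_{y\in O}b_y.
\]
Hence $\max|a_x|\leq\gamma\max|b_y|$, where
\[
\gamma=\Big(1-\frac k{r-k}\Big)\Big/\Big(1-\frac1{r-1}\Big)<1.
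\]
By symmetry $\max|b_y|\leq\gamma\max|a_x|$, so all the coefficients vanish.
\end{proof}

\begin{lemma}\label{L:many}
If $K$ has a Gassmann set of prime degree $r$, then it has infinitely many.
\end{lemma}

\begin{proof}
Let $L/K$ be the common Galois closure of the fields in the set, with group $G$. View it as a cover of the $\theta$-line. For non-constant $u\in A$ of degree prime to $|G|$, let $L_u$ be its pullback under $\theta\mapsto u$. Both $K/\FF_q(u)$ and its completion at $\infty$ have degree $\deg u$. So $L_u/K$ has group $G$ and the same decomposition group at $\infty$ as $L/K$. It is therefore the Galois closure of a Gassmann set.

Given finitely many such fields, choose a prime $v$ of $A$ of large degree which splits completely in all of them. Since $G$ is not cyclic, $L$ is not a constant field extension. By the Weil bound, there is then a point $a\in A/v$ at which the cover is unramified and does not split completely over $A/v$. If $u\equiv a\pmod v$, then $v$ does not split completely in $L_u$. So $L_u$ is a new field.
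\end{proof}

\begin{proof}[Proof of Theorem~\ref{T:prime}]
The only possible inseparable field of degree $r$ is $K^{1/p}$, and its characteristic function is the constant $1$. Consider a relation $c_0+\sum c_i\one_{\cK_i}=0$ in which the $\cK_i$ are separable. Its value at the identity and its mean give $c_0=\sum c_i=0$. So it takes the form
\begin{equation}\label{E:centered}
\sum c_i\big(\one_{\cK_i}-\tfrac1r\big)=0.
\end{equation}
Write $\QQ[\cG/\cG_{\cK_i}]=\QQ\oplus V_i$. The representation $V_i$ is irreducible over $\QQ$, since some element acts as an $r$-cycle and so has irreducible characteristic polynomial on $V_i$. The function $\one_{\cK_i}-1/r$ is a matrix coefficient of $V_i$.

The coefficient spaces of non-isomorphic irreducible representations are linearly independent. Hence \eqref{E:centered} splits into one relation for each isomorphism class of the $V_i$. Evaluating at the identity shows that the coefficients in each class add up to $0$, so each piece is a relation among the $\one_{\cK_i}$ themselves.

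The fields in one class have the same Galois closure, and Lemma~\ref{L:prime} applies to its group. A class thus contributes one relation if it is a Gassmann set, and none otherwise. With Proposition~\ref{P:rank}, this proves the formula $n-g$.

By Theorem~\ref{T:CFSG}, Gassmann sets exist only for exceptional $r$, and distinct ones are disjoint. So $g\leq\lfloor n/2r\rfloor$. If one exists, Lemma~\ref{L:many} shows that this bound is attained for every $n$.
\end{proof}

\subsection{Dependent families}
We now construct relations in every composite rank from dihedral extensions.

\begin{lemma}\label{L:dihedral}
Let $r=ab$ with $a,b\geq2$. For every $q$ there are $4a$ distinct separable imaginary fields of degree $r$ whose functions $\one_{\cK}$ are linearly dependent.
\end{lemma}

\begin{proof}
Let $\Delta_r=\ZZ/r\rtimes\{\pm1\}$ be the dihedral group of order $2r$. Choose a separable quadratic extension $M/K$ in which $\infty$ splits into $\infty_1$ and $\infty_2$, and fix $g_0\in\cG\setminus\cG_M$. For a character $\eta:\cG_M\to\ZZ/r$, put
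\[
\psi(g)=\eta(g)-\eta(g_0^{-1}gg_0)\qquad(g\in\cG_M).
\]
Then $\psi(g_0gg_0^{-1})=-\psi(g)$ and $\psi(g_0^2)=0$. So $g\mapsto(\psi(g),1)$ and $g_0\mapsto(0,-1)$ define a homomorphism $\Theta_\eta:\cG\to\Delta_r$.

By Theorem~\ref{T:GW}, choose $\eta$ surjective at $\infty_1$ and trivial at $\infty_2$. Then a decomposition group at $\infty$ maps onto the rotation subgroup, and $\Theta_\eta$ is surjective. Let $v$ be a finite place which splits completely in the field cut out by $\Theta_\eta$, and let $v_1,v_2$ be the places of $M$ above it. Choose $\eta_0:\cG_M\to\ZZ/r$ surjective at $v_1$ and trivial at $v_2$, $\infty_1$ and $\infty_2$. Put $\eta'=\eta+b\eta_0$.

The map $\Theta_{\eta'}$ agrees with $\Theta_\eta$ at $\infty$, and the two maps induce the same homomorphism to $\Delta_b$. Their kernels differ, because $\Theta_{\eta'}$ is non-trivial at $v$.

For $c\in\ZZ/r$, let $H_c$ and $H'_c$ be the preimages of $\{(0,1),(c,-1)\}$ under $\Theta_\eta$ and $\Theta_{\eta'}$. They have index $r$. Their fixed fields are imaginary, since the rotations act transitively on the cosets. These $2r$ groups are distinct, because the normal cores of $H_c$ and $H'_c$ are $\Ker\Theta_\eta$ and $\Ker\Theta_{\eta'}$. Now consider
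\[
\sum_{c\equiv0\ (b)}\one_{H_c}-\sum_{c\equiv1\ (b)}\one_{H_c}.
\]
Each sum has $a$ terms, so this function vanishes on $\cG_M$. It equals $1$ on the preimage of $(0,-1)\in\Delta_b$, it equals $-1$ on the preimage of $(1,-1)\in\Delta_b$, and it is $0$ elsewhere. It is therefore unchanged when each $H_c$ is replaced by $H'_c$. This is a relation among $4a$ fields.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{T:ranks}]
Part (1) is contained in Theorem~\ref{T:prime}. Part (3) follows from Lemma~\ref{L:dihedral} and Proposition~\ref{P:rank}.

For (2), let $G$ be a transitive group of degree $r$ with two classes of subgroups of index $r$. By a theorem of Harbater \cite{Har84}, every finite group is a Galois group over $\overline{\FF}_p(\theta)$. So $G$ is the group of a geometrically connected cover of the line over some finite field $\FF_{q_0}$ of characteristic $p$. By the Chebotarev density theorem, for every sufficiently large power $q$ of $q_0$ there is an unramified $\FF_q$-rational point whose Frobenius element has order $r$. Move this point to $\infty$. The decomposition group at $\infty$ is then transitive in both actions of degree $r$, so the $2r$ subfields of degree $r$ form a Gassmann set. Theorem~\ref{T:prime} gives $d_{q,r}(2r)=2r-1$.
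\end{proof}

\end{document}
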